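\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lm}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dt}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\pf}{\noindent{\it Proof:}\ \ }
\newcommand{\QED}{\ Q.E.D.\medskip}

\begin{document}
\title{Prescribing the superexponential growth of the number of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a closed smooth manifold of dimension $d\ge2$, and let $\Diff^r(M)$ be the space of its $C^r$ diffeomorphisms. For $f\in\Diff^r(M)$ put
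$$
P_n(f)=\#\{\text{isolated points of }\Fix(f^n)\},\qquad
N_n(f)=\#\{\text{orbits of least period }n\}.
$$

\begin{Def}
A diffeomorphism is Artin--Mazur (A-M) if $P_n(f)\le e^{Cn}$ for some $C$ and all $n$. A sequence of positive integers $b_n$ is superexponential if $(\log b_n)/n\to\infty$. A Newhouse domain is an open subset of $\Diff^r(M)$ in which diffeomorphisms with a homoclinic tangency are dense.
\end{Def}

The A-M diffeomorphisms are dense \cite{AM,K1}. In response to questions of Smale \cite{S} and Bowen \cite{Bo}, Kaloshin \cite{K2} showed that they are not generic. His main theorem says that for $2\le r<\infty$, for a Newhouse domain $\mathcal N$ and for any sequence of positive integers $a_n$, a residual set of $f\in\mathcal N$ satisfies
\begin{equation}\label{fast}
\limsup_{n\to\infty}P_n(f)/a_n=\infty ,
\end{equation}
and that a dense set of $f\in\mathcal N$ has a curve of periodic points.

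The conclusion (\ref{fast}) is a lower bound along a sparse set of periods over which one has no control. The hypothesis is sufficient but not necessary. This leaves two questions: {\it which counting sequences occur in a Newhouse domain}, and {\it on which open sets is (\ref{fast}) generic?} Our main result is that every superexponential sequence occurs, term by term.

\begin{Thm}\label{exact}
Let $2\le r\le\infty$. Suppose that $f\in\Diff^r(M)$ has a homoclinic tangency of a saddle orbit of period $\ell$, and let $\mathcal U$ be a neighborhood of $f$. For every superexponential sequence $b_n$ there is a $C^\infty$ diffeomorphism $g\in\mathcal U$ such that

1) $N_n(g)=b_n$ for all large $n$ divisible by $\ell$, and $N_n(g)\le b_n$ for all other large $n$;

2) every set $\Fix(g^n)$ is finite, and for each least period at most one orbit is not hyperbolic.

If $r<\infty$, there is $C=C(\mathcal U)$ such that the same holds, with $g$ of class $C^r$, for every sequence with $b_n\ge C^n$ for all large $n$.
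\end{Thm}

Nothing is assumed about the index or the multipliers of the saddle, or about the regularity of the sequence. If the saddle is a fixed point, all but finitely many of the numbers $N_n(g)$ are prescribed.

None of the restrictions can simply be dropped. All but finitely many periodic orbits may be confined, robustly, to a cycle of $\ell$ disjoint balls. Horseshoes force $N_n$ to grow at least exponentially along a progression. Finally, if all periodic orbits are hyperbolic, the Lefschetz formula determines the parity of $N_n$ for odd $n$.

Since hyperbolic orbits persist, Theorem \ref{exact} implies (\ref{fast}) generically in every Newhouse domain. It also allows one to choose the periods.

\begin{Corollary}\label{periods}
Let $2\le r\le\infty$, and let tangencies of saddle orbits of period $\ell$ be dense in an open set $\mathcal N\subset\Diff^r(M)$. For every infinite set $S$ of multiples of $\ell$ and every sequence $a_n$, a residual set of $f\in\mathcal N$ satisfies $\limsup_{n\in S}P_n(f)/a_n=\infty$.
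\end{Corollary}

Indeed, for each $m$, having at least $na_n$ hyperbolic points of period $n$ for some $n\in S$ with $n>m$ is an open property. It is dense by Theorem \ref{exact}.

The next corollary concerns Smale's question on the rationality of the zeta function $\zeta_g(z)=\exp\sum_n P_n(g)z^n/n$. When all the sets $\Fix(g^n)$ are finite, $\zeta_g(z)=\prod_n(1-z^n)^{-N_n(g)}$. Take for $b_n$ the number of orbits of least period $n$ of a full shift on many symbols. This gives:

\begin{Corollary}
Let $2\le r<\infty$, and let tangencies of saddle fixed points be dense in an open set $\mathcal N$. Then diffeomorphisms with a rational zeta function are dense in $\mathcal N$.
\end{Corollary}

Our second result replaces the hypothesis of Kaloshin's theorem by a necessary and sufficient one.

\begin{Thm}\label{where}
Let $2\le r\le\infty$. For an open set $\mathcal U\subset\Diff^r(M)$ the following are equivalent:

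a) diffeomorphisms that are not A-M are dense in $\mathcal U$;

b) diffeomorphisms with a curve of periodic points are dense in $\mathcal U$;

c) for every sequence $a_n$, a residual set of $f\in\mathcal U$ satisfies (\ref{fast}).
\end{Thm}

It follows from a statement about a single map, in finite smoothness. Denote by $\Gamma$ the set of $C^\infty$ diffeomorphisms $g$ such that some $\Fix(g^n)$ contains a smooth arc. Denote by $\overline\Gamma$ its closure in $\Diff^r(M)$.

\begin{Thm}\label{cluster}
Let $2\le r<\infty$ and $f\in\Diff^r(M)\setminus\overline\Gamma$. There is $C$ such that, for every $n$, a subset of $\Fix(f^n)$ of diameter at most $e^{-Cn}$ has at most $2r$ points. In particular, $f$ is A-M.
\end{Thm}

Thus the conclusion of Kaloshin's theorem holds in the interior of $\overline\Gamma$, while {\it every} diffeomorphism outside $\overline\Gamma$ is A-M. The union of these two open sets is dense in $\Diff^r(M)$.

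\subsection{Earlier work}
The proof in \cite{K2} rests on the high order tangencies of Gonchenko, Shilnikov and Turaev \cite{GST}. It reaches higher dimensions through normally hyperbolic surfaces. Locally generic fast growth was later obtained for $r=\infty$ \cite{GTS,T,B1}, for $r=1$ and $d\ge3$ \cite{BDF}, near heterodimensional cycles \cite{AST}, and for typical parameters in families \cite{As,B1,B2}. All these results are lower bounds along a subsequence. Mints and Turaev \cite{MT} recently constructed tangencies of all orders near any homoclinic tangency. We use their theorem when $d\ge3$, and \cite{GTS} when $d=2$.

Two works are closest to Theorem \ref{exact}. Li and Shinohara \cite{LS} obtained a superexponential lower bound for all large periods, on a $C^1$ dense subset of a particular open set in dimension at least three. Windsor \cite{W} realized every sequence of orbit counts by some smooth diffeomorphism of the torus, which is not required to be near a given map. In the direction of upper bounds, Kaloshin and Hunt \cite{KH} proved $P_n\le\exp(Cn^{1+\dt})$ for prevalent maps. Burguet \cite{Bu} and Luo, Ma and Yang \cite{LMY} bounded the number of periodic points whose exponents stay away from zero.

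Several ideas below come from elsewhere. Arcs of homoclinic points as a source of periodic orbits appear in \cite{GTS,DN}. The probability estimate of section \ref{random} follows the discretization method of \cite{KH}. Lemma \ref{roots} is a quantitative form of the virtual periods of \cite{CMY}. Rational rotations of invariant circles were used to produce periodic curves in \cite{As,B1}. The last computation of section \ref{jets} is the Neimark--Sacker bifurcation near a fold-flip point \cite{KMV}.

Section \ref{returns} contains a lemma on close returns that is needed in both proofs. Theorem \ref{exact} is proved in section \ref{proof1}, and Theorems \ref{where} and \ref{cluster} in section \ref{proof2}. Section \ref{open} says what remains open.

\section{Close returns of a periodic orbit}\label{returns}

Fix a Riemannian metric and a finite atlas. The {\it chart at $x$} is a chart of the atlas containing a ball of fixed radius around $x$, translated so that $x=0$. We fix a smooth function $\chi:\R^d\to[0,1]$ supported in the unit ball and equal to $1$ on the ball of radius $1/2$.

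The letter $K$ denotes large constants that depend only on $M$ and on a bound for the $C^2$ norms of $f^{\pm1}$. They may increase from one occurrence to the next. For example, the first two derivatives of $f^j$, $|j|\le n$, are bounded by $K^n$. For $a\mid b$ we write
$$
\Phi_{a,b}(\lb)=1+\lb^a+\lb^{2a}+\dots+\lb^{b-a}.
$$

\begin{Lm}\label{roots}
Let $q\mid n$, $F=f^q$ and $\eps\le K^{-n}$. Suppose that $\dist(Fx,x)\le\eps$ and $\dist(y,x)\le\eps$. Let $A=DF(x)$ in the chart at $x$.

(i) The points $F^iy$, $0\le i\le n/q$, lie within $K^n\eps$ of $x$. On their convex hull, $DF^l=A^l+O(K^n\eps)$ for $0\le l\le n/q$.

(ii) Let $\Phi$ be a polynomial of degree at most $n/q$ with coefficients of modulus at most $1$. If $|\Phi(A)v|\le\eta|v|$ for some nonzero $v\in\C^d$, then $|\Phi(\lb)|\le K^n\eta^{1/d}$ for some eigenvalue $\lb$ of $A$.

(iii) Let $a\mid b$, $b\le n/q$, $F^ay\ne y$ and $\dist(F^by,y)\le\eps\dist(F^ay,y)$. Then $|\Phi_{a,b}(\lb)|\le K^n\eps^{1/d}$ for some eigenvalue $\lb$ of $A$.
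\end{Lm}

\pf Both $\dist(F^{i+1}x,F^ix)$ and $\dist(F^iy,F^ix)$ are at most $K^n\eps$. So the convex hull and its first $n/q$ iterates stay within $K^n\eps$ of $x$, where $DF=A+O(K^n\eps)$. The chain rule and the bound $\|DF\|\le K^q$ give (i). For (ii) use $|\det\Phi(A)|\le\eta\|\Phi(A)\|^{d-1}$. For (iii) put $v=F^ay-y$. By (i),
$$
F^by-y=\sum_{0\le l<b/a}\big(F^{la}(F^ay)-F^{la}(y)\big)=\Phi_{a,b}(A)v+O(K^n\eps|v|),
$$
and (ii) applies.\QED

A periodic orbit may come back extremely close to itself before it closes. The next lemma finds a return that is much closer than all the earlier ones. For a parameter $L$ put
$$
\dt_i=\exp(-L^in),\qquad \dt_*=\dt_{2d+3}.
$$

\begin{Lm}\label{gap}
Let $L\ge L_0(K,d)$, $n\ge1$ and $x\in\Fix(f^n)$. There are a divisor $q$ of $n$ and $\dt\in\{\dt_1,\dots,\dt_{2d+2}\}$ such that
\begin{equation}\label{gapeq}
\dist(f^qx,x)\le\dt^L,\qquad \dist(f^jx,x)\ge\dt^2\quad\text{for }0<j<q.
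\end{equation}
\end{Lm}

\pf Put $D(j)=\dist(f^jx,x)$. For $a<b$ we have $D(b-a)\le K^a\max(D(a),D(b))$. In the subtractive Euclidean algorithm the subtracted numbers add up to at most $a+b$. Hence
\begin{equation}\label{gcd}
D(\gcd(a,b))\le K^n\max(D(a),D(b))\qquad(1\le a,b\le n).
\end{equation}
Put $q_{2d+3}=n$. For $i=2d+2,\dots,1$, let $q_i$ be the least divisor of $q_{i+1}$ with $D(q_i)\le\dt_i$.

Suppose that $q_i=q_{i+1}$ for some $i$, and take $q=q_i$, $\dt=\dt_i$. Then $D(q)\le\dt_{i+1}=\dt^L$, and $D>\dt$ at every proper divisor of $q$. By (\ref{gcd}), $D(j)\ge K^{-n}\dt\ge\dt^2$ for $0<j<q$. This is (\ref{gapeq}).

It remains to exclude $q_1<q_2<\dots<q_{2d+3}$. In that case the minimality of $q_{i+1}$ gives $D(q_i)>\dt_{i+1}$ for $i\le 2d+1$. Therefore $D(q_{i+2})\le\dt_{i+2}\le\dt_1D(q_i)$. Apply Lemma \ref{roots}(iii) with $F=f^{q_1}$, $y=x$, $\eps=\dt_1$ and $(a,b)=(q_i/q_1,\,q_{i+2}/q_1)$, for $i=1,3,\dots,2d+1$. There are $d+1$ pairs and at most $d$ eigenvalues. So one eigenvalue $\lb$ serves two pairs $(a,b)$ and $(a',b')$, where $b\mid a'$. For large $L$,
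$$
|\lb^b-1|=|\Phi_{a,b}(\lb)|\,|\lb^a-1|\le K^n\dt_1^{1/d}\le\frac1{10n}.
$$
Hence each term of $\Phi_{a',b'}(\lb)$ is within $1/5$ of $1$, and $|\Phi_{a',b'}(\lb)|>1$. This contradicts $|\Phi_{a',b'}(\lb)|\le K^n\dt_1^{1/d}$.\QED

\section{A Proof of Theorem \ref{exact}}\label{proof1}

\subsection{A scheme of the proof}
A $C^\infty$ neighborhood contains the smooth elements of a $C^r$ neighborhood for some finite $r$. So we may assume that $r<\infty$. There are four steps.

{\it The first step.} We create an arc of periodic points of period $n$ for all large multiples $n$ of $\ell$ simultaneously.

{\it The second step.} We replace the arc of period $n$ by $j_n$ isolated orbits, where $j_n\in\{0,\dots,b_n\}$ is left free. These orbits lie in a closed set $Z$.

{\it The third step.} We add a random perturbation that vanishes on $Z$. We show that the periodic orbits staying very near $Z$ are only the known ones, and that the choice of $j_m$ affects the remaining orbits only when their period is much larger than $m$.

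{\it The fourth step.} We show that almost surely, whatever the $j_m$ are, there are at most $b_n$ remaining orbits of period $n$. Then we choose the $j_n$ by induction.

\subsection{The first step: periodic arcs of all large periods}
We use the following result.

\begin{Thm}[\cite{GTS} for $d=2$; \cite{MT}, Theorem 1, for all $d$]\label{orders}
Let a $C^\infty$ diffeomorphism have a homoclinic tangency of a saddle orbit. Then it is a $C^\infty$ limit of diffeomorphisms for which the continuation of this orbit has homoclinic tangencies of all orders.
\end{Thm}

A homoclinic point is isolated in the closure of its orbit. So a perturbation supported near it moves a piece of the unstable manifold while keeping a piece of the stable one. We use this standard remark three times. First, we approximate $f$ by a $C^\infty$ map and restore the tangency. Next, we apply Theorem \ref{orders} and turn a tangency of order greater than $r$ into a common arc of the two manifolds. Finally, we make the multipliers of the saddle nonresonant and restore the common arc.

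We obtain a $C^\infty$ map $f_0\in\mathcal U$ with a saddle orbit $\mathcal O$ of period $\ell$ and a short smooth arc $\gm(t)\subset W^s(\mathcal O)\cap W^u(\mathcal O)$. By Sternberg's theorem \cite{St}, in smooth coordinates on a box around a point of $\mathcal O$,
$$
f_0^\ell(x,y)=(A_sx,A_uy),\qquad\|A_s\|<1,\quad\|A_u^{-1}\|<1.
$$

Choose disjoint neighborhoods $V$ of $\mathcal O$ and $W$ of $\gm(0)$ such that the arcs $f_0^j(\gm)$, $j\ne0$, avoid $\overline W$. On $W$ take coordinates in which $\gm(t)=(t,0)$. We take the box so small that its first $\ell$ iterates lie in a compact set $V'\subset V$. Shrink $V$ and $\mathcal U$ so that the $C^2$ norms of $g^{\pm1}$ are bounded on $\mathcal U$, and so that for $g\in\mathcal U$ the only orbit contained in $V$ is the continuation of $\mathcal O$. In this section $K$ may also depend on $f_0$ and on these choices.

Choose $\tau,\tau'>0$ such that $f_0^\tau\gm(t)=(x(t),0)$ and $f_0^{-\tau'}\gm(t)=(0,y(t))$ lie in the box. For large $k=\tau+\tau'+\ell i$ put
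$$
z_k(t,t')=f_0^{-\tau}\big(x(t),A_u^{-i}y(t')\big),\qquad\text{so that}\qquad
f_0^kz_k(t,t')=f_0^{\tau'}\big(A_s^ix(t),y(t')\big).
$$
These two points differ from $\gm(t)$ and $\gm(t')$ by functions that are exponentially small in $k$, together with each of their derivatives. The iterates in between avoid $W$. All of them except the first $\tau$ and the last $\tau'$ lie in $V'$.

Let $S$ be the set of multiples of $\ell$ larger than a large number $n_0$. Write $n\in S$ as $n=k_0+\dots+k_{\ell-1}$, where each $k_j$ has the above form and $k_j\ge n/2\ell$. For $j=0,\dots,\ell-1$, with $j'=j+1\bmod\ell$, put
$$
\alpha_j(t)=z_{k_j}\Big(\frac1{n+j}+t,\ \frac1{n+j'}+t\Big),\qquad\beta_{j'}(t)=f_0^{k_j}\alpha_j(t).
$$
Both $\alpha_j$ and $\beta_j$ are exponentially close to $\gm(\frac1{n+j}+t)$.

Let $D_m\subset W$ be the open ball of radius $m^{-3}$ around $\gm(1/m)$. These balls are disjoint for large $m$. On $D_m$, where $m=n+j$, define
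$$
\psi(z)=z+\chi\big(m^3(z-\gm(1/m))\big)\,(\alpha_j-\beta_j)(t(z)),
$$
where $t(z)$ is the parameter at which $\beta_j$ has the same first coordinate as $z$. Elsewhere put $\psi=\id$. Every $C^k$ norm of $\psi-\id$ on $D_m$ is exponentially small in $m$. Hence $\psi$ is smooth and tends to $\id$ as $n_0\to\infty$.

Put $f_1=\psi\circ f_0$. Since $\psi(\beta_j(t))=\alpha_j(t)$ for $|t|\le n^{-4}$, these points $\alpha_0(t)$ have least period $n$ under $f_1$. Put $p_n=\alpha_0(0)$. We record two properties.

\smallskip
(A) Near $p_n$ there are coordinates $z=(t,w)\in\R\times\R^{d-1}$ centered at $p_n$, exponentially close to a translation of the coordinates of $W$, in which $f_1^n(t,0)=(t,0)$ for $|t|\le n^{-4}$.

(B) The orbit of $p_n$ meets $W$ in $\ell$ points, exponentially close to the centers of $D_n,\dots,D_{n+\ell-1}$. They cut it into $\ell$ passages of length at least $n/2\ell$. Each passage lies in $V'$, except for a bounded number of points at its two ends.

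\subsection{The second step: an adjustable number of orbits}
Fix a nondecreasing sequence of integers $s_n\ge r+1$ such that $s_n\le\log n$ and $s_{n^2}\le2s_n$ for large $n$. Put
$$
L=L_n=C_0s_n .
$$
The constant $C_0$ will be chosen large in Lemmas \ref{trap} and \ref{prob}, independently of the sequences $s_n$ and $b_n$. We require that
\begin{equation}\label{bn}
\exp\big((d+1)L_n^{2d+3}\,n\big)\le b_n\quad\text{for large }n.
\end{equation}
If $b_n$ is superexponential, this holds with $s_n$ tending to infinity slowly enough, and all our maps will be $C^\infty$. For the last assertion of the theorem we take $s_n=r+1$. Then (\ref{bn}) reads $b_n\ge C^n$, and all our maps will be $C^r$.

Let $E_n^0$ be the derivative at $p_n$ of the $w$-component of $f_1^n$ with respect to $w$. It has $d-1$ eigenvalues. So there is $\theta_n\in[0,e^{-n}]$ such that the eigenvalues of $E_n=(1+\theta_n)E^0_n$ are at distance at least $e^{-n}/10d$ from the unit circle. By Cramer's rule,
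\begin{equation}\label{res}
\|(\zeta-E_n)^{-1}\|\le K^n\qquad\text{for }|\zeta|=1.
\end{equation}

For $0\le j\le b_n$ choose a smooth function $h_{n,j}:\R\to\R$ that equals $t^{2s_n}$ for $|t|\ge1$ and has exactly $j$ zeros. We require these zeros to be simple, with one exception if $j$ is odd. For a small $\sigma_n>0$ put
$$
\varphi_{n,j}(t)=e^{-n}\sigma_n^{2s_n}h_{n,j}(t/\sigma_n).
$$
Given a sequence $\om=(j_n)_{n\in S}$ with $0\le j_n\le b_n$, define near each $p_n$
$$
\Psi_\om(z)=z+\chi(n^4z)\big(e^{-n}t^{2s_n},\ \theta_nw\big)
+\chi\Big(\frac z{4\sigma_n}\Big)\big(\varphi_{n,j_n}(t)-e^{-n}t^{2s_n},\ 0\big),
$$
and put $\Psi_\om=\id$ elsewhere. Only the last term depends on $\om$. As $\sigma_n\to0$, it tends to zero in $C^{2s_n-1}$, and it is $o(\sigma_n)$ in $C^0$.

Put $\varrho_n=e^{-\kappa n}$, where $\kappa$ is a constant that is large in terms of $K$. We choose $\sigma_n$ so small that, for every $j_n$, the last term has $C^{2s_n-1}$ norm at most $e^{-n}$ and $C^0$ norm at most $\sigma_n$, and
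\begin{equation}\label{sigma}
\sigma_n\le\min\big(\varrho_n^2,\ \exp(-T_n^2)\big),\qquad\text{where}\quad T_n=n\prod_{i\le n}(b_i+1).
\end{equation}
Put $f_\om=\Psi_\om\circ f_1$. If $n_0$ is large, all the $f_\om$ are as $C^r$ close to $f_0$ as we wish. They are $C^\infty$ if $s_n\to\infty$.

Let $B_n$ be the closed ball $|z|\le\varrho_n$ around $p_n$. On the ball of twice this radius, the return map $G_n=f_\om^n$ equals $\Psi_\om\circ f_1^n$. By (A) it has the form
\begin{equation}\label{G}
G_n(t,w)=\big(t+\varphi_{n,j_n}(t)+O(K^n|w|),\ \ E_nw+O(K^n\varrho_n|w|)\big).
\end{equation}
We take $\kappa$ so large that the product of the constant $K^n\varrho_n$ in (\ref{G}) and the constant $K^n$ in (\ref{res}) is less than $1/2$. The zeros of $\varphi_{n,j_n}$ give $j_n$ orbits of least period $n$, which we call {\it marked}. The derivative of $G_n$ at such a point is block triangular. By (\ref{res}), the orbit is hyperbolic whenever the zero is simple.

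Let $Z$ be the closure of the union of the {\it tubes} $\bigcup_{0\le i<n}f_1^i(B_n)$, $n\in S$. It does not depend on $\om$, and it contains $\mathcal O$ and all the marked orbits. Each tube is exponentially thin. So (B) gives
\begin{equation}\label{ZD}
Z\cap D_n=B_n\qquad(n\in S).
\end{equation}

\subsection{The third step: a perturbation away from $Z$}
For each $k$ larger than a large number $k_*$, choose a maximal $2^{-k}/10$-separated subset of $M$. For each of its points $y$ with $\dist(y,Z)>2^{1-k}$, define a vector field in the normal coordinates $z$ at $y$ by
$$
u_{k,y}(z)=2^{-ks_k}\chi(2^kz)\,(v+2^kJz).
$$
The entries of the vectors $v$ and of the matrices $J$, for all $k$ and $y$, are independent random variables, uniformly distributed in $[-1,1]$.

For fixed $k$ the supports have bounded overlap. So $u=\sum u_{k,y}$ is always $C^r$ small, and it is $C^\infty$ if $s_k\to\infty$. Put
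$$
\Theta_u(z)=\exp_zu(z),\qquad g=g_{u,\om}=f_\om\circ\Theta_u .
$$
For $n_0$ and $k_*$ large, all these maps lie in $\mathcal U$. On $Z$ we have $g=f_\om$. In particular, $g^n=G_n$ on $B_n$.

\begin{Def}
A point $x\in\Fix(g^n)$ is $n$-free if $\dist(x,Z)>\exp(-L_nn)$. An orbit is $n$-free if it contains an $n$-free point.
\end{Def}

In the next two lemmas, ``large $n$'' is uniform in $u$ and $\om$.

\begin{Lm}\label{trap}
If $C_0$ and $n$ are large, every orbit in $\Fix(g^n)$ is $n$-free, or marked, or equal to $\mathcal O$.
\end{Lm}

\pf Put $\eta=e^{-Ln}$, and let the whole orbit of $x$ lie within $\eta$ of $Z$. Then $x$ is within $2\eta$ of a point $f_1^i(z)$, where $z\in B_m$, $m\in S$ and $0\le i<m$. Along the tube, $g$ coincides with $f_1$ until the return to $D_m$.

Suppose that $m>8\ell n$. By (B), within $2n$ steps of $i$ the same passage of the tube contains $n$ consecutive points in $V'$, or exponentially close to it. The orbit of $x$ follows them within $K^n\eta$. Since it has period $n$, it lies entirely in $V$. So it is $\mathcal O$.

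Now suppose that $m\le8\ell n$. Going back $i$ steps, we find a point $x_0$ of the orbit within $K^n\eta$ of $B_m$. Put $x_k=g^{mk}(x_0)$. If $x_k$ is within $K^n\eta$ of $B_m$, then $x_{k+1}$ is within $m^{-4}$ of $p_m$. It is also within $\eta$ of $Z$, and hence within $\eta$ of $B_m$ by (\ref{ZD}). So this holds for all $k$. Comparing $x_k$ with the nearest point of $B_m$, we get
\begin{equation}\label{pseudo}
x_{k+1}=G_m(x_k)+O(K^n\eta).
\end{equation}

Write $x_k=(t_k,w_k)$. This sequence has period at most $n$. By Parseval's identity and (\ref{res}), its $\ell^2$ norms over one period satisfy $\|(w_k)\|\le K^m\|(w_{k+1}-E_mw_k)\|$. By (\ref{G}), (\ref{pseudo}) and the choice of $\kappa$, it follows that $|w_k|\le K^n\eta$. Therefore
$$
t_{k+1}=t_k+\varphi_{m,j_m}(t_k)+O(K^n\eta).
$$
Each step is shorter than $\varrho_m/4$. For $|t|\ge\varrho_m/4$ we have $\varphi_{m,j_m}(t)\ge e^{-m}(\varrho_m/4)^{2s_m}$. Since $m\le8\ell n$ and $s_m\le2s_n$, this exceeds the error term if $C_0$ is large. Thus $t_{k+1}>t_k$ whenever $|t_k|\ge\varrho_m/4$. Looking at the successor of the largest $t_k$ and at the predecessor of the smallest one, we conclude that $|t_k|<\varrho_m/2$ for all $k$.

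So all the $x_k$ lie in $B_m$, and (\ref{pseudo}) holds with no error term. The same estimate now gives $w_k=0$. The map $t\mapsto t+\varphi_{m,j_m}(t)$ is increasing, so its periodic points are fixed. Hence the orbit is marked.\QED

\begin{Lm}\label{triang}
For large $n$, the $n$-free orbits of $g_{u,\om}$, and the germs of $g_{u,\om}$ along them, depend on $\om$ only through the $j_m$ with $T_m<n$. These indices $m$ are smaller than $n$, and there are at most $n$ possible choices of the corresponding $j_m$.
\end{Lm}

\pf Let $T_m\ge n$, so that $\sigma_m\le e^{-n^2}$. The $f_1$-orbit of $p_m$ lies in $Z$, and along it $g$ differs from $f_1$ by $O(\sigma_m)$. An orbit in $\Fix(g^n)$ that comes within $6\sigma_m$ of $p_m$ therefore stays within $K^ne^{-n^2}<e^{-Ln}$ of $Z$. It is not $n$-free. So, for every $\om$, the $n$-free orbits avoid the closed set where $j_m$ enters the definition of $g$. The last statement follows from the definition of $T_m$.\QED

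\subsection{The fourth step: the number of free orbits}\label{random}
We use the numbers $\dt_i$ and $\dt_*$ of section \ref{returns} with $L=L_n$. Call $x\in\Fix(g^n)$ {\it weak} if
$$
|(Dg^n(x)-\zeta)v|\le\dt_*|v|\qquad\text{for some $\zeta\in\C$, $|\zeta|=1$, and some complex vector $v\ne0$.}
$$

\begin{Lm}\label{prob}
Let $C_0$ be large. For almost every $u$ there is $n_1$ such that, for all $n\ge n_1$ and all $\om$, no $n$-free point of $g_{u,\om}$ is weak.
\end{Lm}

\pf Fix a large $n$ and a sequence $\om$. Suppose that $x$ is $n$-free and weak, and let $q$ and $\dt$ be given by Lemma \ref{gap}. Put $\eps=\dt^L\ge\dt_*$. Fix in advance an $\eps$-net of $M$ with $O(\eps^{-d})$ points, and let $\bar x$ be a point of the net within $\eps$ of $x$. Then $\dist(\bar x,Z)\ge\dt/2$, and
\begin{equation}\label{ev1}
\dist(g^q\bar x,\bar x)\le K^n\eps,\qquad\dist(g^j\bar x,\bar x)\ge\dt^2/2\quad(0<j<q).
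\end{equation}
Put $A=Dg^q(\bar x)$ in the chart at $\bar x$. By Lemma \ref{roots}(i), $A^{n/q}=Dg^n(x)+O(K^n\eps)$. Lemma \ref{roots}(ii), applied to $\Phi(\lb)=\lb^{n/q}-\zeta$, shows that
\begin{equation}\label{ev2}
A\text{ has an eigenvalue }\lb\text{ with }\big||\lb|-1\big|\le\eps':=K^n\eps^{1/d}.
\end{equation}

We estimate the probability of (\ref{ev1}) and (\ref{ev2}) for fixed $q$, $\dt$ and $\bar x$. Take $k$ with $\dt^3/2<2^{-k}\le\dt^3$. Then $k_*<k\le n^2$, so $s_k\le2s_n$. Since $\bar x$ is far from $Z$, there is a term $u_{k,y}$ with $\dist(y,\bar x)\le2^{-k}/10$. Freeze all the other terms of $u$. Let $g_0$ be the map obtained by deleting $u_{k,y}$, and put $H=g_0^{q-1}\circ f_\om$.

If (\ref{ev1}) holds, the points $g^j\bar x$, $0<j<q$, are outside the support of $u_{k,y}$. Then $g^q=H\circ\Theta_u$ near $\bar x$. So the pair $(z,J)=(\Theta_u(\bar x),D\Theta_u(\bar x))$ satisfies two conditions:

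\smallskip
-- the point $z$ lies in the preimage under $H$ of a ball of radius $K^n\eps$, which has volume at most $K^n\eps^d$;

-- the matrix $J$ is bounded, and $DH(z)J$ has an eigenvalue of modulus within $\eps'$ of $1$.
\smallskip

Multiplying $J$ by a scalar multiplies these eigenvalues by the same scalar. So, for fixed $z$, the set of such $J$ meets each ray from the origin in a set of length $O(\eps')$, and it has measure $O(\eps')$.

On the other hand, the cutoff in $u_{k,y}$ equals $1$ near $\bar x$. So the $1$-jet of $u$ at $\bar x$ is an invertible affine function of the $d+d^2$ random coefficients of $u_{k,y}$. The passage from this small $1$-jet to $(z,J)$ is a diffeomorphism with bounded distortion. Hence $(z,J)$ has density $O(2^{(d+d^2)ks_k})\le\dt^{-cs_n}$, where $c=c(d)$.

The probability in question is therefore at most $K^n\dt^{-cs_n}\eps^{d+1/d}$. Summing over the net gives $K^n\dt^{L/d-cs_n}$, which is at most $e^{-n}$ if $C_0$ is large. There are at most $n$ values of $q$ and $2d+2$ values of $\dt$. By Lemma \ref{triang} it suffices to consider $n$ sequences $\om$. The Borel--Cantelli lemma completes the proof.\QED

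\subsection{Completion of the proof}
Fix $u$ as in Lemma \ref{prob}, and increase $n_1>\ell$ so that (\ref{bn}) and Lemmas \ref{trap} and \ref{triang} hold for $n\ge n_1$. A point that is not weak is hyperbolic. By Taylor's formula, it is at distance at least $K^{-n}\dt_*$ from every other point of $\Fix(g^n)$. So for $n\ge n_1$ and every $\om$, the number of $n$-free points is at most
$$
K^n\dt_*^{-d}\le\exp\big((d+1)L^{2d+3}n\big)\le b_n .
$$

Let $c_n\le b_n$ be the number of $n$-free orbits of least period $n$. By Lemma \ref{triang} it depends only on the $j_m$ with $m<n$. Put $j_n=0$ for $n<n_1$, and define inductively
$$
j_n=b_n-c_n\qquad(n\in S,\ n\ge n_1).
$$
Marked orbits lie in $Z$, so they are not free. By Lemma \ref{trap}, for $n\ge n_1$ the map $g=g_{u,\om}$ has $N_n(g)=c_n+j_n=b_n$ if $n\in S$, and $N_n(g)=c_n\le b_n$ otherwise. This is 1).

Each $\Fix(g^m)$ is contained in $\Fix(g^n)$ for some $n\ge n_1$. The latter set consists of $\mathcal O$ (when $\ell\mid n$), finitely many hyperbolic free orbits, and finitely many marked orbits. Among the marked orbits of each period, at most one is not hyperbolic. This is 2).\QED

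\section{A Proof of Theorems \ref{where} and \ref{cluster}}\label{proof2}

The plan is to approximate a cluster of periodic points by a single degenerate one. The modulus of continuity of $D^rf$ may be arbitrarily bad, so Taylor's formula for $f^n$ is of no use. Instead we replace $f$ by an interpolating polynomial at each step of the orbit. We first determine which degenerate periodic points can be perturbed into curves. Until section \ref{last}, $r$ is finite.

\subsection{Critical jets}\label{jets}
Let $\mathcal P$ be the space of polynomial maps $\R^d\to\R^d$ of degree at most $r$. We identify them with $r$-jets at $0$.

\begin{Def}
Let $P\in\mathcal P$, with $P(0)=0$ and $DP(0)$ invertible. We call $P$ critical if $\overline\Gamma$ contains every $g\in\Diff^r(M)$ that has a periodic point whose first return map has the $r$-jet $P$ in some smooth chart centered at that point.
\end{Def}

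\begin{Lm}\label{local}
Let $Q$ be a smooth local diffeomorphism with $Q(0)=0$, and let smooth maps $Q_j$ converge to $Q$ in $C^r$ on a neighborhood of $0$. Suppose that $Q_j$ has a periodic orbit that tends to $0$, and that this orbit either has a critical return jet or meets a smooth arc of periodic points of the same period. Then the $r$-jet of $Q$ is critical. In particular, an invertible limit of critical jets is critical.
\end{Lm}

\pf Let $g$ have a periodic point $x$ with this return jet. Approximate $g$ by a smooth map, and restore the periodic point and its return jet by composing with a small diffeomorphism supported near $x$. If $G$ is the new return map, then $Q\circ G^{-1}$ is tangent to the identity to order $r$. Cutting it off at a small scale gives a $C^r$ small perturbation after which the return map equals $Q$ near $x$. Now cut off $Q_j\circ Q^{-1}$ with a fixed bump function. This gives smooth diffeomorphisms, converging in $C^r$ to the previous one, whose return map is $Q_j$ on a fixed neighborhood of $x$. They belong to $\overline\Gamma$.\QED

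\begin{Lm}\label{crit}
Let $P(0)=0$, and let $A=DP(0)$ be invertible. Then $P$ is critical in each of the following cases:

a) $A$ has a nonreal eigenvalue of modulus $1$, or $1$ or $-1$ is a multiple eigenvalue of $A$;

b) $P^a(\gm(t))=\gm(t)+O(t^{r+1})$ for a smooth curve with $\gm(0)=0$ and $\gm'(0)\ne0$, where either $a=1$, or $a=2$ and $A\gm'(0)=-\gm'(0)$.
\end{Lm}

\pf a) A unipotent $2\times2$ matrix is a limit of elliptic elements of $SL_2(\R)$. So, by Lemma \ref{local}, we may assume that $A$ has a simple nonreal eigenvalue $\lb$ of modulus $1$, that $\lb$ is not a root of unity, and that no eigenvalue other than $\lb,\bar\lb$ has modulus $1$. By the Poincar\'e--Dulac theorem, there are coordinates $(z,w)\in\C\times\R^{d-2}$ in which the $r$-jet of $P$ is a polynomial map $Q$ with $Q(z,0)=(z\,\nu(|z|^2),0)$ and $\nu(0)=\lb$. Choose $t_j\to0$ and $c_j\to1$ such that $c_j\nu(t_j^2)$ is a root of unity. The composition of $Q$ with $(z,w)\mapsto(c_jz,w)$ has the circle $\{|z|=t_j,\ w=0\}$ of periodic points. Apply Lemma \ref{local}.

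b) Put $\beta=P^a\circ\gm$, and take a linear function $\xi$ with $\xi(\beta'(0))\ne0$. The function $h=(\gm-\beta)\circ(\xi\circ\beta)^{-1}$ vanishes to order $r+1$ at $0$. For a small constant $c>0$ and small $t>0$ put
$$
\psi_t(z)=z+\chi\Big(\frac{z-\beta(t)}{ct}\Big)\,h(\xi(z)).
$$
Then $\psi_t-\id=O(t)$ in $C^r$, and $\psi_t(\beta(t'))=\gm(t')$ for $t'$ near $t$. If $a=2$, the point $P(\gm(t))=-t\gm'(0)+O(t^2)$ is outside the support of $\psi_t-\id$. In both cases an arc of $\gm$ around $\gm(t)$ consists of fixed points of $(\psi_t\circ P)^a$. Apply Lemma \ref{local}.\QED

A {\it configuration} of a map is a set consisting either of $r+1$ fixed points or of $\lfloor(r+1)/2\rfloor$ orbits of least period two. It has at most $r+1$ points. Let $\mathcal W\subset\mathcal P\times[0,1]$ be the closure of the set of pairs $(P,s)$ such that $P$ has a configuration in the ball $|z|\le s$. Put
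$$
\Sigma=\{P:\ (P,0)\in\mathcal W\}.
$$

\begin{Prop}\label{Sigma}
Every $P\in\Sigma$ with invertible $A=DP(0)$ is critical.
\end{Prop}

\pf There are $P_j\to P$ in $\mathcal P$ with configurations tending to $0$. In particular $P(0)=0$. We may assume that all these configurations are of the same kind. By Lemma \ref{crit}a we may also assume that $1$ and $-1$ are at most simple eigenvalues of $A$. When $\pm1$ is an eigenvalue, let $e_\pm$ and $\xi_\pm$ be right and left eigenvectors with $\xi_\pm(e_\pm)=1$.

{\it Case 1: fixed points.} Since $P_j$ has several fixed points near $0$, the number $1$ is an eigenvalue. By the implicit function theorem, the conditions $P_j(z)-z\in\R e_+$ and $\xi_+(z)=t$ define curves $z=\gm_j(t)$ near $0$. They converge smoothly to the corresponding curve $\gm$ of $P$, and $\gm'(0)=e_+$. Write $P_j(\gm_j(t))-\gm_j(t)=\phi_j(t)e_+$. The function $\phi_j$ has $r+1$ zeros tending to $0$. By Rolle's theorem its limit is $O(t^{r+1})$. So Lemma \ref{crit}b applies.

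In the remaining cases the configurations consist of $2$-cycles. Any limit direction of their chords is reversed by $A$. So $-1$ is an eigenvalue, and the directions of the chords tend to $\R e_-$.

{\it Case 2: $1$ is not an eigenvalue.} Then $P_j$ also has a fixed point tending to $0$. So $P_j^2$ has at least $2\lfloor(r+1)/2\rfloor+1\ge r+1$ fixed points tending to $0$. The argument of Case 1, applied to $P^2$, gives Lemma \ref{crit}b with $a=2$.

{\it Case 3: $1$ is an eigenvalue and $r=2$.} Consider a $2$-jet $Q$ whose linear part $A'$ satisfies $A'e_-=-e_-$ and does not have the eigenvalue $1$. Put $\gm(t)=te_-+t^2v$, where $(I-A')v=\frac12D^2Q(e_-,e_-)$. Then $Q(\gm(t))=\gm(-t)+O(t^3)$, so $Q$ is critical by Lemma \ref{crit}b. The jet $P$ is a limit of such jets.

{\it Case 4: $1$ is an eigenvalue and $r\ge3$.} Now each $P_j$ has at least two $2$-cycles tending to $0$. With the derivatives taken at $0$, put
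$$
b=\xi_+\big(D^2P(e_-,e_-)\big),\qquad c=\xi_-\big(D^2P(e_+,e_-)\big).
$$
We claim that $bc=0$. Write a $2$-cycle as $z\pm tv$ with $\xi_-(v)=1$, and put $T=t^2$. For the map $P$, the equations of the cycle are
$$
\frac{P(z+tv)+P(z-tv)}2-z=0,\qquad\frac{P(z+tv)-P(z-tv)}{2t}+v=0.
$$
Their left sides are polynomial in $(z,v,T)$. Their differential at $(0,e_-,0)$ is
$$
\Big((A-I)\dot z+\tfrac12D^2P(e_-,e_-)\dot T,\ \ D^2P(e_-,\dot z)+(A+I)\dot v+\tfrac16D^3P(e_-,e_-,e_-)\dot T\Big),
$$
where $\xi_-(\dot v)=0$. Suppose that $bc\ne0$ and that this vector vanishes. Applying $\xi_+$ to the first component gives $\dot T=0$, and then $\dot z\in\R e_+$. Applying $\xi_-$ to the second gives $\dot z=0$, and then $\dot v=0$. So the differential is invertible. For large $j$ the corresponding system for $P_j$ then has at most one solution near $(0,e_-,0)$. This contradiction proves the claim.

Thus $P$ is a limit of jets with the same linear part and with $bc>0$. It remains to show that any such jet, again denoted by $P$, is critical. For small $t>0$ and $|\sigma|\le\sqrt{bc}$ put
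$$
P_{t,\sigma}(z)=P(z)+\sigma t\,\xi_+(z)e_++v_0+\xi_-(z)v_1 ,
$$
where the vectors $v_0,v_1=O(t^2)$ are determined by the conditions $P_{t,\sigma}(\pm te_-)=\mp te_-$. Let $B=D^2P(e_-,\cdot)$. The derivative of the return map of this $2$-cycle is
$$
A^2+t\,(AB-BA+2\sigma\,e_+\otimes\xi_+)+O(t^2).
$$
The eigenvalue $1$ of $A^2$ is semisimple, with eigenvectors $e_+,e_-$. In this basis, the compression of the coefficient of $t$ is
$$
\begin{pmatrix}2\sigma&2b\\-2c&0\end{pmatrix}.
$$
So the cycle has the nonreal multipliers $1+t\big(\sigma\pm i\sqrt{4bc-\sigma^2}\big)+o(t)$, uniformly in $\sigma$. Their modulus exceeds $1$ for $\sigma=\sqrt{bc}$, and it is less than $1$ for $\sigma=-\sqrt{bc}$. For some intermediate $\sigma$ it equals $1$. Lemmas \ref{crit}a and \ref{local} show that $P$ is critical.\QED

\subsection{Two tools}
The set $\mathcal W$ is closed and semialgebraic. On it, the continuous semialgebraic function $\dist(P,\Sigma)$ vanishes where $s=0$. By the {\L}ojasiewicz inequality and the polynomial growth of continuous semialgebraic functions (\cite{BCR}, Theorem 2.6.6 and Proposition 2.6.2), there are constants $C,\vartheta>0$, depending only on $d$ and $r$, such that
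\begin{equation}\label{loj}
\dist(P,\Sigma)\le C(1+|P|)^C s^\vartheta\qquad\text{for }(P,s)\in\mathcal W.
\end{equation}

The second tool is Kergin interpolation \cite{Ke,Mi}. Let $h$ be a $C^r$ map on a ball of $\R^d$, and let $z_0,\dots,z_r$ be points of this ball, possibly repeated. Put
\begin{equation}\label{kergin}
\mathcal Ih(z)=\sum_{k=0}^r\int_{\Delta_k}D^kh(\theta_0z_0+\dots+\theta_kz_k)\,(z-z_0,\dots,z-z_{k-1})\,d\theta ,
\end{equation}
where $\Delta_k$ is the standard $k$-simplex, of volume $1/k!$. Then $\mathcal Ih\in\mathcal P$, it agrees with $h$ at all the $z_i$, and $\mathcal Ih=h$ for $h\in\mathcal P$. If $\mathcal Th$ is the Taylor polynomial of degree $r$ at the center of the ball, then $\mathcal Ih-\mathcal Th=\mathcal I(h-\mathcal Th)$. So (\ref{kergin}) bounds this difference by the derivatives of the Taylor remainder.

\subsection{Proof of Theorem \ref{cluster}}
Suppose that the conclusion fails. Then for every large $L$ there are $n$ and a set $Y\subset\Fix(f^n)$ of $2r+1$ points, with diameter at most $\dt_*$. Take $x\in Y$, let $q$ and $\dt$ be given by Lemma \ref{gap}, and put $F=f^q$.

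We let $L\to\infty$. A quantity is {\it moderate} if it is $O(\dt^{-c})$ for some $c$ independent of $L$. It is {\it negligible} if it is $O(\dt^c)$ for every $c$. Since $\dt\le e^{-Ln}$, any fixed exponential of $n$ is moderate. By Lemma \ref{roots}(i), the $F$-orbits of the points of $Y$ lie at negligible distance from $x$. We shall construct maps in $\overline\Gamma$ converging to $f$, which is a contradiction. We may pass to subsequences of $L$.

{\it Step 1: closing.} Suppose that $g=g_L$ converges to $f$ in $C^r$, and that $\dist(g^jx,x)\ge\dt^2/2$ for $0<j<q$. Let $G=g^q$ in the chart at $x$. Suppose that $P\in\mathcal P$, that $P(0)=0$, and that $P-\mathcal TG$ is negligible. The derivatives of $G^{\pm1}$ up to order $r$ are moderate. So the Taylor polynomial $h$ of degree $r$ of $(P-G)\circ G^{-1}$ at $G(0)$ has negligible coefficients. Put
$$
\psi(z)=z+\chi(z/\dt^3)\,h(z).
$$
Then $\psi\circ g$ converges to $f$ in $C^r$. The points $g^jx$, $0<j<q$, avoid the support of $\psi-\id$. So $x$ has least period $q$ under $\psi\circ g$, with return jet $P$. It is therefore enough to find such a $g$ together with a critical $P$.

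{\it Step 2: some $y\in Y$ has least period $p\ge3$ under $F$.} Put $a=1$ if $p$ is odd, and $a=2$ if $p$ is even. By Lemma \ref{roots}(iii), $DF(x)$ has an eigenvalue $\lb$ for which $\Phi_{a,p}(\lb)$ is negligible. Then $\lb^p-1$ is negligible, so $\lb$ is at negligible distance from a $p$-th root of unity $\zeta$. If $\zeta$ were real, then $\zeta^a=1$, and $\Phi_{a,p}(\lb)$ would be close to $p/a$. So $|\operatorname{Im}\zeta|\ge2/n$. Hence $\lb$ is not real, and $|\lb|-1$ is negligible. By Lemma \ref{crit}a the jet $P=(\mathcal TF-F(0))/|\lb|$ is critical. Step 1 applies with $g=f$.

{\it Step 3: all points of $Y$ have period $1$ or $2$ under $F$.} At least $r+1$ of them have the same least period. So $F$ has a configuration $X$ at negligible distance from $x$. Replace $x$ by a point of $X$. The lower bound in (\ref{gapeq}) remains true with $\dt^2/2$. The points $x_j=f^jx$, $0\le j<q$, are then at mutual distances at least $K^{-n}\dt^2/2\ge\dt^3$.

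Let $f_j$ be the expression of $f$ from the chart at $x_j$ to the chart at $x_{j+1}$, where for $j=q-1$ the target is the chart at $x$. Let $I_j$ be the Kergin interpolant of $f_j$ at the points of $f^j(X)$, with one point repeated if necessary. Put $\varrho=\dt^4$. Since $D^rf$ is uniformly continuous, the $k$-th derivative of $f_j-\mathcal Tf_j$ is $o(\varrho^{r-k})$ on the ball $|z|\le\varrho$, uniformly in $j$. By (\ref{kergin}) the same is true of $I_j-f_j$. On these disjoint balls, replace $f_j$ by
$$
f_j+\chi(z/\varrho)\,(I_j-f_j).
$$
The resulting map $g$ converges to $f$ in $C^r$, and it agrees with $f$ on the orbit of $X$.

On the ball of radius $\dt^5$ around $x$, the map $G=g^q$ equals $I_{q-1}\circ\dots\circ I_0$. The polynomials $I_j$ have bounded coefficients. So the derivatives of $G$ up to order $r+1$ are moderate on this ball; this is the purpose of the interpolation.

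Let $P'$ be the Kergin interpolant of $G$ at the points of $X$. These points lie in a ball of negligible radius, so $P'-\mathcal TG$ is negligible by (\ref{kergin}). In particular, $|P'|$ is moderate. Moreover $X$ is a configuration of $P'$. By (\ref{loj}) there is $P\in\Sigma$ such that $P-P'$ is negligible. Its linear part is invertible, because $DG(0)^{-1}$ is moderate. By Proposition \ref{Sigma} the jet $P$ is critical, and Step 1 applies.

This proves the bound on clusters. Covering $M$ by $O(e^{dCn})$ sets of diameter at most $e^{-Cn}$, we see that $f$ is A-M.\QED

\subsection{Proof of Theorem \ref{where}}\label{last}
By Theorem \ref{cluster}, a diffeomorphism that is not A-M lies in $\overline\Gamma$. This holds for $r=\infty$ as well, since we may apply the theorem for each finite $r$. So a) implies b).

That b) implies c) is Kaloshin's argument \cite{K2}. Fix $m$. The diffeomorphisms whose periodic points of period at most $m$ are all hyperbolic form an open dense set. If one of them has a curve of periodic points, it has infinitely many orbits of one least period $n>m$. A small change of the derivative along $na_n$ of these orbits makes them hyperbolic. So having at least $na_n$ hyperbolic points of some period $n>m$ is an open and dense property in $\mathcal U$. Intersect over $m$.

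Finally, c) with $a_n=n^n$ implies a) by Baire's theorem.\QED

\section{Open problems}\label{open}

In finite smoothness both results are sharp up to the value of an exponential rate. The proofs do not identify that rate. Bowen's question \cite{Bo} suggests the topological entropy $h(f)$, and we have not been able to reach it.

\medskip
{\bf Problem 1.} {\it For $r=\infty$, does Theorem \ref{exact} hold for every sequence with $\liminf(\log b_n)/n>h(f)$?}

\medskip
{\bf Problem 2.} {\it Let $2\le r<\infty$. Does every $f\in\Diff^r(M)\setminus\overline\Gamma$ satisfy $\limsup(\log P_n(f))/n\le h(f)$?}

\end{document}
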